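\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremE}{Theorem E}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}

\title{Convergence and divergence of random coefficient AR(1) processes in higher dimensions without a contraction condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t=M_tX_{t-1}+Z_t$ be a $d$-dimensional RCA(1) process driven by i.i.d.\ pairs $(M_t,Z_t)$. Erhardsson characterized its convergence in distribution under the condition that $\|M_1\cdots M_t\|\to0$ almost surely. We remove this condition, and assume neither moments nor invertibility. We prove that either there is a stationary distribution, or $|X_t|\to\infty$ in probability for every initial state. In particular, if no proper affine subspace is invariant, the alternative found by Goldie and Maller for $d=1$ holds in every dimension: either the associated perpetuity converges almost surely, or the process diverges in probability. We also give necessary and sufficient conditions for convergence in distribution, for arbitrary coefficients and an arbitrary initial state.
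\end{abstract}

\section{Introduction}

The subject of this paper is the long-run behaviour in law of the \emph{$d$-dimensional RCA(1) process}, defined by
\[
X_0=Z_0;\qquad X_t=M_tX_{t-1}+Z_t\qquad\forall t=1,2,\ldots.
\]
Here $\{(M_t,Z_t);t=1,2,\ldots\}$ are i.i.d.\ random elements of $\R^{d\times d}\times\R^d$, and the initial state $Z_0$ is independent of them. Reversing the order of the steps leads to the series $\sum_tM_1\cdots M_{t-1}Z_t$. Its sum, when it exists, is called a \emph{perpetuity}. Both objects have a large literature, going back to \cite{Kes73,Ver79}.

The case $d=1$ was settled by Goldie and Maller \cite{GM00}. They gave several equivalent conditions for the perpetuity to exist. They also proved that, if the maps $x\mapsto M_tx+Z_t$ have no common fixed point, then $|X_t|\to\infty$ in probability whenever these conditions fail.

For $d>1$, Erhardsson \cite{Erh14} proved that convergence in distribution of $X_t$ is equivalent to five conditions on the perpetuity, provided that $\|M_1\cdots M_t\|\to0$ a.s.\ (condition C0). He showed by examples that the equivalence breaks down without C0. Bougerol and Picard \cite{BP92} had shown that, if no proper affine subspace is invariant, the existence of a stationary distribution forces C0 and the existence of the perpetuity. Tightness and convergence in law of products of random matrices were studied in \cite{KS84,Bou87,Muk87}. In particular, the idea of splitting tight products into contracting blocks and a bounded block is due to Bougerol \cite{Bou87}. Noncontracting recursions are treated in \cite{BB17,ABP26} under moment and irreducibility assumptions.

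These results do not say that the process diverges when there is no stationary distribution. The general theory of Feller chains then gives escape of mass only for the Ces\`aro averages of the laws of $X_t$; see Chapter 12 in \cite{MT09}. The averaging cannot be dropped for general random walks on noncompact spaces; see \cite{Ben20}, where it is removed for symmetric walks preserving a Radon measure. Neither assumption is available here.

Our main result, Theorem \ref{Tescape}, states that for RCA(1) processes the averaging can always be dropped, and locates the mass that does not escape. As a consequence, Theorem \ref{Talternative} replaces C0 in the theorem of \cite{Erh14} by the nondegeneracy condition of \cite{GM00}, and adds the divergence statement of \cite{GM00} in every dimension. Theorem \ref{Tcriterion} covers the degenerate cases too. It characterizes convergence in distribution with no assumption on the coefficients or on the initial state.

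The results are stated and proven in Section \ref{Smain}. Section \ref{Sexamples} contains counterexamples and special cases, and Section \ref{Sfuture} lists some remaining questions.

\section{Main results and proofs}\label{Smain}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. An empty product is the identity, and a minimum over an empty set is $\infty$. Put $\Phi_t(x)=M_tx+Z_t$, $\Pi_t=M_1\cdots M_t$, and
\[
V_t(x)=\Phi_1\circ\cdots\circ\Phi_t(x)=\Pi_tx+\sum_{i=1}^t\Pi_{i-1}Z_i .
\]
Then $X_t$ has the same law as $V_t(Z_0)$. We shall use the following result, which is Theorem 2.1 and Remark 2.1 in \cite{Erh14}.

\begin{theoremE}
Under the condition \textup{C0}: $\|\Pi_t\|\to0$ a.s., the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $X_t$ converges in distribution;
\item[\textup{(ii)}] $\sum_t|\Pi_{t-1}Z_t|<\infty$ a.s.;
\item[\textup{(iii)}] $\sum_t\Pi_{t-1}Z_t$ converges a.s.;
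\item[\textup{(iv)}] $\Pi_{t-1}Z_t\to0$ a.s.;
\item[\textup{(v)}] $\sup_t|\Pi_{t-1}Z_t|<\infty$ a.s.;
\item[\textup{(vi)}] $\sum_t\PP(\min_{1\le k\le t-1}|M_k\cdots M_{t-1}Z_t|>x)<\infty$ for all $x>0$.
\end{itemize}
The implications \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}$\Rightarrow$\textup{(vi)} hold without \textup{C0}.
\end{theoremE}

A nonempty affine subspace $H\subset\R^d$ is called \emph{invariant} if $\Phi_1(H)\subset H$ a.s. We say that condition ND holds if $\R^d$ is the only invariant affine subspace. For $d=1$ this is the nondegeneracy condition of \cite{GM00}. Define
\[
H_b=\Bigl\{x\in\R^d:\ \sup_t|V_t(x)|<\infty\text{ a.s.}\Bigr\}.
\]
We shall see that $H_b$ is either empty or an invariant affine subspace.

\begin{theorem}\label{Tescape}
For every $Z_0$ and every compact set $K\subset\R^d\setminus H_b$,
\begin{equation}\label{Eescape}
\PP(X_t\in K)\to0\qquad\text{as }t\to\infty.
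\end{equation}
Moreover, exactly one of the following holds:
\begin{itemize}
\item[\textup{(I)}] there is $c\in\R^d$ such that $\sum_t|\Pi_{t-1}(\Phi_t(c)-c)|<\infty$ a.s.;
\item[\textup{(II)}] $|X_t|\to\infty$ in probability, for every $Z_0$.
\end{itemize}
Case \textup{(I)} holds if and only if $H_b\ne\emptyset$, and if and only if there is a stationary distribution.
\end{theorem}

\begin{theorem}\label{Talternative}
Under \textup{ND}, and for any $Z_0$, conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)}, \textup{(iv)} and \textup{(vi)} are equivalent to each other and to
\begin{itemize}
\item[\textup{(v$'$)}] \textup{(v)} holds, and $\PP(\|\Pi_t\|<1)>0$ for some $t$.
\end{itemize}
If they hold, then so does \textup{C0}. If they fail, then $|X_t|\to\infty$ in probability.
\end{theorem}

The process stays in the smallest invariant affine subspace that contains $Z_0$ a.s. The first sentence of the next theorem is therefore no restriction.

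\begin{theorem}\label{Tcriterion}
Suppose that $\R^d$ is the only invariant affine subspace containing $Z_0$ a.s. Then $\{X_t\}$ is tight if and only if there are affine coordinates $x=(x',x'')\in\R^{d'}\times\R^{d''}$, with $d',d''\ge0$, in which
\begin{equation}\label{Enormalform}
\Phi_t(x',x'')=\Bigl(A_tx'+B_t\tbinom{x''}{1},\ C_tx'+\Psi_t(x'')\Bigr),
\end{equation}
where the matrices $A_t,B_t,C_t$ and the affine maps $\Psi_t$ satisfy:
\begin{itemize}
\item[\textup{(T1)}] the support of $\Psi_1$ generates a bounded semigroup of affine maps;
\item[\textup{(T2)}] $A_1\cdots A_t\to0$ in probability;
\item[\textup{(T3)}] $\sum_t\|A_1\cdots A_{t-1}B_t\|<\infty$ and $\sum_t\|C_tA_{t-1}\cdots A_1\|<\infty$ a.s.;
\item[\textup{(T4)}] $C_1A_2\cdots A_{t-1}B_t=0$ a.s., for all $t\ge2$.
\end{itemize}
The process converges in distribution if and only if, in addition,
\begin{itemize}
\item[\textup{(T5)}] $\EE f(Z_0)=0$ whenever $f:\R^d\to\mathbb{C}$ is bounded and continuous, and $\EE f(\Phi_1(x))=\lambda f(x)$ for all $x$, for some $\lambda\ne1$ with $|\lambda|=1$.
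\end{itemize}
\end{theorem}

\begin{corollary}\label{Cexplicit}
\textup{(a)} $X_t$ converges in distribution for every $Z_0$ if and only if there are coordinates on $\R^d$ satisfying \textup{(T1)--(T4)} and
\begin{itemize}
\item[\textup{(T5$'$)}] the operator $g\mapsto\EE g(\Psi_1(\cdot))$ on polynomials on $\R^{d''}$ has no eigenvalue $\lambda\neq1$ with $|\lambda|=1$.
\end{itemize}
\textup{(b)} If $\EE(\log^+\|M_1\|)^p<\infty$ for some $p>1$, then \textup{(T2)} holds if and only if the top Lyapunov exponent $\inf_nn^{-1}\EE\log\|A_1\cdots A_n\|$ is negative. If also $\EE\log^+|Z_1|<\infty$, then \textup{(T2)} implies \textup{(T3)}.
\end{corollary}

\begin{remark}
Condition (T4) says that what the bounded part $x''$ feeds into the contracting part $x'$ never comes back. Under C0 the coordinates constructed below have $d''=0$, and the criterion reduces to (ii), up to a shift of the origin. In Theorem \ref{Talternative}, the fact that (i) implies C0 and (iii) is due to \cite{BP92}. The principal new point is the last sentence.
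\end{remark}

The proofs are carried out for a linear recursion. Let $E$ be a Euclidean space, and let $\{G_t;t\in\Z\}$ be i.i.d.\ linear maps of $E$. Put
\[
G_{t,s}=G_t\cdots G_{s+1}\quad(s\le t),\qquad P_t=G_1\cdots G_t,\qquad
E_b=\Bigl\{v\in E:\sup_t|P_tv|<\infty\text{ a.s.}\Bigr\}.
\]
Let $S$ be the closed semigroup generated by the identity and the support of $G_1$. A linear subspace is \emph{invariant} if $S$ maps it into itself. The RCA(1) process corresponds to
\begin{equation}\label{Elinearization}
E=\R^d\times\R,\qquad G_t(x,s)=(M_tx+sZ_t,s),
\end{equation}
and then $H_b=\{x:(x,1)\in E_b\}$. For a random vector $U$, we write $\spn(U)$ for the linear span of its support.

\begin{lemma}\label{Lspan}
Let $F=\spn(U)$. There are $\gamma,p>0$ such that $\PP(|LU|\ge\gamma\|L|_F\|)\ge p$ for every linear map $L$.

Let further $L_0,L_1,\ldots$ be random linear maps, and let $U_t$ be a copy of $U$ independent of $(L_0,\ldots,L_t)$. If $L_tU_t$ is a.s.\ bounded, then so is $L_t|_F$. If $L_tU_t\to0$ a.s., then $L_t|_F\to0$ a.s.
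\end{lemma}

\begin{proof}
Choose a basis $\{u_j\}$ of $F$ in the support of $U$, and $\gamma>0$ such that $\max_j|Lu_j|\ge2\gamma\|L|_F\|$ for all $L$. Then $p=\min_j\PP(|U-u_j|\le\gamma)$ has the required property. Applying it at the first time $t\ge m$ at which $\|L_t|_F\|>x$ gives
\[
p\,\PP\Bigl(\sup_{t\ge m}\|L_t|_F\|>x\Bigr)\le\PP\Bigl(\sup_{t\ge m}|L_tU_t|\ge\gamma x\Bigr).
\]
Now let $x\to\infty$, or $m\to\infty$.
\end{proof}

Taking $L_t=P_t$ and $U_t=G_{t+1}v$, we see that $E_b$ is invariant, and so is the subspace $\{v:P_tv\to0\text{ a.s.}\}$. In particular, $H_b$ is empty or an invariant affine subspace.

\begin{lemma}\label{Lbounded}
Suppose that $E_b=E$.
\begin{itemize}
\item[\textup{(a)}] There is an invariant subspace $F$ such that $P_t|_F\to0$ a.s.\ and $S$ acts on $E/F$ as a bounded set.
\item[\textup{(b)}] If $0\in S$, then $P_t\to0$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
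Let $\Lambda$ be the random compact set of limit points of $P_t$. Let $O$ and $O'$ range over a countable base of open sets, with $\PP(G_1\in O')>0$. By the conditional Borel--Cantelli lemma, a.s., if $P_t\in O$ infinitely often, then $(P_t,G_{t+1})\in O\times O'$ infinitely often. Hence $\Lambda S\subset\Lambda$ a.s.

(a) Let $F$ be the common kernel of the linear forms $f$ for which $\{f\circ s:s\in S\}$ is bounded. Then $F$ is invariant, and $S$ is bounded on $E/F$. The rows of any $L\in\Lambda$ are such forms, so $L|_F=0$.

(b) Now $0\in\Lambda$ a.s. Stopping at the first time at which $\|P_t\|\le\varepsilon$ gives
$\PP(\limsup_t\|P_t\|>\delta)\le\PP(\varepsilon\sup_t\|P_t\|>\delta)$. Let $\varepsilon\to0$.
\end{proof}

The plan for (\ref{Eescape}) is as follows. Mass that remains in a compact set along a sequence of times gives rise to a solution of the recursion with an infinite past. We show that such a solution diverges in the future unless it lies in $E_b$. On the other hand, a solution obtained from a fixed initial state cannot diverge in this way.

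By a \emph{two-sided solution} we mean a sequence $\{W_t;t\in\Z\}$ of random vectors in $E$, possibly on a larger probability space, such that for all $t$, $W_t=G_tW_{t-1}$ and $\{G_s;s>t\}$ is independent of $\{(W_s,G_s);s\le t\}$. Solutions of this kind are familiar from Tsirelson's equation \cite{Yor92}.

Let $\F_t=\sigma(G_s;s\le t)$. The shift $\theta$, given by $G_t\circ\theta=G_{t+1}$, acts on functions of $\{G_t\}$. We shall repeatedly use Kolmogorov's zero-one law in this form: a quantity that has an $\F_t$-measurable version for every $t\in\Z$ is a.s.\ constant.

To deal with singular maps we use the \emph{eventual rank} $r$, the least rank taken with positive probability by some $P_t$ (compare \cite{Pen24}). Almost surely, every $G_{t,s}$ has rank at least $r$, and for each $t$ it has rank exactly $r$ when $-s$ is large. So $I_t=\bigcap_{s\le t}\im G_{t,s}$ is an $\F_t$-measurable subspace of dimension $r$, and $G_t$ maps $I_{t-1}$ bijectively onto $I_t$.

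\begin{proposition}\label{Ptwosided}
For every two-sided solution and every $a<\infty$,
\[
\PP(W_0\notin E_b,\ |W_m|\le a)\to0\qquad\text{as }m\to\infty.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a stationary family of subspaces containing $W$.} Call a sequence $\{\Sigma_t;t\in\Z\}$ \emph{admissible} if $\Sigma_t$ is an $\F_t$-measurable positive semidefinite matrix and $\Sigma_t=G_t\Sigma_{t-1}G_t^T$ for all $t$. Then $\im\Sigma_t=G_t\im\Sigma_{t-1}$ and $\im\Sigma_t\subset I_t$. So the rank of $\Sigma_t$ does not depend on $t$, and is a.s.\ constant.

Fix an admissible $\Sigma$ of maximal rank, and put $R_t=\im\Sigma_t$. Sums of admissible sequences are admissible, so $\im\Sigma'_t\subset R_t$ a.s.\ for every admissible $\Sigma'$. The choice $\Sigma'_t=\Sigma_{t-1}\circ\theta$ gives $R_{t-1}\circ\theta=R_t$.

We claim that $W_t\in R_t$ a.s. Let $\pi_t$ be the conditional law of $W_t$ given all the $G_s$. By the independence assumption, $\pi_t$ is $\F_t$-measurable. It is carried by $I_t$, and it is the image of $\pi_{t-1}$ under $G_t$. For a probability measure $\pi$ on $E$, define
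\[
w_\pi(x)=\inf\Bigl\{\int\min(1,|f|)\,d\pi:\ f\text{ a linear form with }f(x)=1\Bigr\},
\]
with $w_\pi(0)=\infty$. This is a Borel function of $(\pi,x)$, with three properties.
\begin{itemize}
\item It is positive on the span of the support of $\pi$, by the first part of Lemma \ref{Lspan}.
\item It tends to $0$ as $|x|\to\infty$, since $w_\pi(x)\le\int\min(1,|y|/|x|)\,\pi(dy)$.
\item We have $w_{\pi_t}(G_tx)=w_{\pi_{t-1}}(x)$ for $x\in I_{t-1}$. Indeed, $G_t$ is injective on $I_{t-1}$, so every linear form on $I_{t-1}$ is the restriction of some $f\circ G_t$.
\end{itemize}
By the last two properties, for each $\varepsilon>0$,
\[
\Sigma^\varepsilon_t=\int xx^T\,1\{w_{\pi_t}(x)\ge\varepsilon\}\,\pi_t(dx)
\]
is finite and admissible. Hence $\pi_t$-almost every $x$ with $w_{\pi_t}(x)\ge\varepsilon$ lies in $R_t$. Letting $\varepsilon\to0$ and using the first property proves the claim. If $R_t=\{0\}$ there is nothing more to prove, so we assume that this is not the case.

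\emph{Step 2: growth along $R_t$.} Let $\mathscr{Q}$ be the vector space of sequences $q=\{q_t;t\in\Z\}$, identified if a.s.\ equal, where $q_t$ is an $\F_t$-measurable quadratic form on $R_t$ and
\[
q_t(G_tx)=q_{t-1}(x)\qquad\forall x\in R_{t-1}.
\]
This space has finite dimension. Indeed, for $q^1,\ldots,q^n\in\mathscr{Q}$, the space of $\alpha\in\R^n$ with $\sum_j\alpha_jq^j_t=0$ does not depend on $t$, so it is a.s.\ constant. It is nonzero if $n>(\dim E)^2$.

One element of $\mathscr{Q}$ is the inverse of $\Sigma_t$ on $R_t$, that is,
\[
q_t^*(x)=\sup_{y\in E}\bigl(2\langle y,x\rangle-\langle y,\Sigma_ty\rangle\bigr),\qquad x\in R_t.
\]
Its invariance follows from this formula and the injectivity of $G_t$ on $R_{t-1}$. It is positive definite, so there is a finite random variable $\zeta$, a function of the $G_s$, with
\[
\zeta^{-1}|x|^2\le q^*_0(x)\le\zeta|x|^2\qquad\forall x\in R_0.
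\]
The formula $(Tq)_t=q_{t-1}\circ\theta$ defines a linear, order preserving map $T$ of $\mathscr{Q}$. For $x\in R_0$ and $m\ge0$, put $u_m(x)=(T^mq^*)_0(x)$. Since $T^mq^*\in\mathscr{Q}$,
\begin{equation}\label{Eum}
u_m(x)=(q_0^*\circ\theta^m)(G_{m,0}x)\le(\zeta\circ\theta^m)\,|G_{m,0}x|^2.
\end{equation}
The largest and smallest values of $(Tq^*)_t/q^*_t$ on $R_t\setminus\{0\}$ do not depend on $t$, so they are constants. Thus $\beta^{-1}q^*\le Tq^*\le\beta q^*$ for a constant $\beta$, and therefore
\begin{equation}\label{Eratio}
\beta^{-1}u_m(x)\le u_{m+1}(x)\le\beta u_m(x).
\end{equation}
Let $k=\dim\mathscr{Q}$. By the Cayley--Hamilton theorem, $u_m(x)$ satisfies a linear recurrence of order $k$ with constant coefficients. So the vector $(u_m(x),\ldots,u_{m+k-1}(x))$ has the form $J^mz$, where $J$ is a fixed matrix. By the Jordan normal form, $|J^mz|$ is either bounded or tends to infinity. By (\ref{Eratio}), $|J^mz|$ is comparable to $u_m(x)$. We conclude that, a.s.,
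\begin{equation}\label{Edichotomy}
u_m(x)\to\infty\qquad\forall x\in R_0\setminus R^b,\qquad\text{where }R^b=\Bigl\{x\in R_0:\sup_{m\ge0}u_m(x)<\infty\Bigr\}.
\end{equation}

\emph{Step 3: $R^b\subset E_b$ a.s.} The set $R^b$ is an $\F_0$-measurable subspace. Let $U'$ be the orthogonal projection of a fixed vector onto $R^b$, and put
\[
U=\Bigl(1+\sup_mu_m(U')\Bigr)^{-1/2}U',\qquad U_t=U\circ\theta^{-t}\in R_{-t}.
\]
Since $u_t=q^*_{-t}\circ\theta^t$, we have
\[
q^*_0(G_{0,-t}U_t)=q^*_{-t}(U_t)=u_t(U)\circ\theta^{-t}\le1\qquad\forall t\ge0.
\]
So $|G_{0,-t}U_t|^2\le\zeta$ for all $t$. The sequence $L_t=G_{0,-t}$ has the same law as $\{P_t\}$, and $U_t$ is independent of $L_0,\ldots,L_t$. Lemma \ref{Lspan} gives $\spn(U)\subset E_b$. Letting the fixed vector run through a basis, we get $R^b\subset E_b$ a.s.

It follows from Steps 1 and 3 and from (\ref{Eum}) that
\[
\PP(W_0\notin E_b,\ |W_m|\le a)\le\PP\bigl(W_0\in R_0\setminus R^b,\ u_m(W_0)\le a^2\zeta\circ\theta^m\bigr).
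\]
The right-hand side tends to $0$ by (\ref{Edichotomy}), because the law of $\zeta\circ\theta^m$ does not depend on $m$.
\end{proof}

In the next two lemmas, $\bar E=E\cup\{\infty\}$ is the one-point compactification of $E$.

\begin{lemma}\label{Llimit}
Let $v\in E$, $Y_t=G_{t,0}v$, and $n_i\to\infty$. After passing to a subsequence, there is a two-sided solution $W$ such that, for all compact $K\subset E$, $m\ge0$ and $a<\infty$,
\[
\PP(W_0\in K,\ |W_m|\le a)\ge\limsup_i\PP(Y_{n_i}\in K,\ |Y_{n_i+m}|\le a).
\]
\end{lemma}

\begin{proof}
Put $Y_t=v$ for $t<0$, and regard $Y_t$ as an element of $\bar E$. Along a subsequence, the process $\{(Y_{n_i+t},G_{n_i+t});t\in\Z\}$ converges in law to a process $\{(\bar W_t,G_t);t\in\Z\}$. The independence of the future $G_s$ from the past is preserved in the limit. The set $\{(w,g,w'):w=\infty\text{ or }w'=gw\}$ is closed, so $\bar W_t=G_t\bar W_{t-1}$ a.s.\ on $\{\bar W_{t-1}\neq\infty\}$.

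We next show that no mass comes in from infinity. For $k\ge1$, let $\xi_{t,k}\in[0,\infty]$ be the supremum of $|y|/|G_ty|$ over nonzero $y\in\im G_{t-1,t-k}$, with $\sup\emptyset=0$. Its law does not depend on $t$, and $\PP(\xi_{0,k}=\infty)\to0$ as $k\to\infty$, since $G_0$ is injective on $I_{-1}$. For $t\ge k$ we have $Y_{t-1}\in\im G_{t-1,t-k}$. So the portmanteau theorem gives
\[
\PP(|\bar W_t|<a,\ |\bar W_{t-1}|>b)\le\PP(\xi_{0,k}>b/a)\qquad\forall t\in\Z.
\]
Letting $b\to\infty$ and then $k\to\infty$, we get $\PP(\bar W_t\ne\infty,\bar W_{t-1}=\infty)=0$.

Thus, a.s., either all the $\bar W_t$ are finite or none is. Put $W_t=\bar W_t$ if $\bar W_t$ is finite, and $W_t=0$ otherwise. This is a two-sided solution, and the inequality is the portmanteau theorem for closed sets.
\end{proof}

\begin{lemma}\label{Luniform}
Let $L_1,L_2,\ldots$ be random linear maps of $E$, and let $\varepsilon,\rho>0$. After passing to a subsequence, there is $a<\infty$ such that
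\[
\limsup_i\PP(a<|L_iy|\le b)\le\varepsilon\qquad\text{for all }|y|\le\rho\text{ and all }b<\infty.
\]
\end{lemma}

\begin{proof}
Suppose not. Then we can choose inductively infinite sets $N_1\supset N_2\supset\cdots$, vectors $y_l$ with $|y_l|\le\rho$, and numbers $b_l<\infty$, such that $\PP(l\le|L_iy_l|\le b_l)\ge\varepsilon$ for all $i\in N_l$. Along a diagonal subsequence, $\{L_iy_l;l\ge1\}$ converges in law in $\bar E^{\mathbb{N}}$, to $\{w_l\}$ say. Then $\PP(l\le|w_l|\le b_l)\ge\varepsilon$ for each $l$. So, with probability at least $\varepsilon$, the finite $w_l$ form an unbounded set.

There are countably many relations $y_l=\sum_{j\in N}\alpha_jy_j$ with $\{y_j;j\in N\}$ linearly independent. Each passes to the limit: a.s., if the $w_j$ with $j\in N$ are finite, then $w_l=\sum_{j\in N}\alpha_jw_j$. Hence, a.s., $y_l\mapsto w_l$ extends to a linear map on the span of those $y_l$ for which $w_l$ is finite. Since $|y_l|\le\rho$, the finite $w_l$ form a bounded set. This is a contradiction.
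\end{proof}

\begin{proof}[Proof of Theorem \ref{Tescape}]
We first prove (\ref{Eescape}). By conditioning on $Z_0$ and using (\ref{Elinearization}), it is enough to show that $\PP(Y_t\in K)\to0$, where $Y_t=G_{t,0}v$ and $K\subset E\setminus E_b$ is compact.

Suppose instead that the events $\Gamma_i=\{Y_{n_i}\in K\}$ have probability at least $\delta>0$, for some $n_i\to\infty$. Let $\rho=\max_{y\in K}|y|$ and $\varepsilon=\delta^2/2$. Passing to subsequences, we may assume that:
\begin{itemize}
\item Lemma \ref{Luniform} holds for $L_i=P_{n_i}$, with a constant $a$;
\item Lemma \ref{Llimit} holds, with a two-sided solution $W$;
\item the indicators $1_{\Gamma_i}$ converge weakly in $L^2$ to a random variable $h$.
\end{itemize}
Note that $\EE h^2\ge(\EE h)^2\ge\delta^2$.

Fix $l$ and put $m=n_l$. We write $Y_{n_i+m}$ in two ways. First, $Y_{n_i+m}=G_{n_i+m,m}Y_m$, where the matrix is independent of $Y_m$ and distributed as $P_{n_i}$. By Lemma \ref{Luniform} and Fatou's lemma,
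\[
\limsup_i\PP(\Gamma_l\cap\{a<|Y_{n_i+m}|\le b\})\le\varepsilon\qquad\forall b<\infty.
\]
Second, $Y_{n_i+m}=G_{n_i+m,n_i}Y_{n_i}$, so
\[
\PP(\Gamma_i\cap\{|Y_{n_i+m}|>b\})\le\PP(\rho\|P_m\|>b),
\]
which tends to $0$ as $b\to\infty$. These two bounds and Lemma \ref{Llimit} give
\begin{align*}
\PP(W_0\in K,\ |W_{n_l}|\le a)&\ge\limsup_i\PP(\Gamma_i\cap\{|Y_{n_i+m}|\le a\})\\
&\ge\lim_i\PP(\Gamma_l\cap\Gamma_i)-\varepsilon=\EE(h1_{\Gamma_l})-\varepsilon.
\end{align*}
As $l\to\infty$, the right-hand side tends to $\EE h^2-\varepsilon\ge\delta^2/2$. The left-hand side tends to $0$ by Proposition \ref{Ptwosided}. This contradiction proves (\ref{Eescape}).

Next we show that
\begin{equation}\label{EBP}
\text{if ND holds and $H_b\ne\emptyset$, then C0 and (v) hold.}
\end{equation}
This is a variant of the result of \cite{BP92}. By ND, $H_b=\R^d$, so $E_b=E$ and (v) holds. Let $F$ be as in Lemma \ref{Lbounded}(a). Since $P_t$ preserves the last coordinate, $F$ is a subspace of $\R^d$.

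We work for the moment in $\R^d/F$, where the maps $\Phi_t$ generate a bounded semigroup. The affine map $x\mapsto\EE\Phi_1(x)$ then has bounded orbits, so it has a fixed point $c$. The sequence $V_t(c)$ is a bounded martingale, so its increments $\Pi_t(\Phi_{t+1}(c)-c)$ tend to $0$ a.s. By Lemma \ref{Lspan}, the subspace $F'=\{v:\Pi_tv\to0\text{ a.s.}\}$ contains $\Phi_1(c)-c$ a.s., and it is invariant under $M_1$. So $c+F'$ is invariant, and ND forces $F'=\R^d/F$.

Returning to $\R^d$, we see that a.s.\ every limit point $L$ of $\Pi_t$ satisfies $\im L\subset F\subset\ker L$. So $L^2=0$ lies in the closed semigroup generated by the support of $M_1$. Lemma \ref{Lbounded}(b) now gives C0, which proves (\ref{EBP}).

If $H_b=\emptyset$, then (II) follows from (\ref{Eescape}). If $H_b\ne\emptyset$, let $H$ be a minimal invariant affine subspace of $H_b$, and take a point $c\in H$ as origin. The recursion restricted to $H$ satisfies ND, so (I) follows from (\ref{EBP}) and Theorem E. (If $H=\{c\}$, then (I) is trivial.) Finally, if (I) holds, then
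\[
V_t(c)=c+\sum_{i=1}^t\Pi_{i-1}(\Phi_i(c)-c)
\]
converges a.s., and the law of the limit is stationary. A stationary distribution excludes (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Talternative}]
If $|X_t|$ does not tend to $\infty$ in probability, and in particular if (i) holds, then $H_b\ne\emptyset$ by Theorem \ref{Tescape}. Then C0 and (v) hold, by (\ref{EBP}). Also, C0 implies the second part of (v$'$). In view of Theorem E, it remains to show that each of (v$'$) and (vi) implies C0. We use ND only through the following consequence:
\begin{equation}\label{Ereachable}
\text{$\R^d$ is the only linear subspace that is invariant under $M_1$ and contains $Z_1$ a.s.}
\end{equation}

(v$'$)${}\Rightarrow{}$C0. By Lemma \ref{Lspan} and (\ref{Ereachable}), (v) implies that $\Pi_t$ is a.s.\ bounded. The closed semigroup generated by the support of $M_1$ contains a matrix of norm less than $1$, so it contains $0$. Lemma \ref{Lbounded}(b) applies.

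(vi)${}\Rightarrow{}$C0. Put $m_t=\max_{0\le k\le t}\|\Pi_k\|$, $L_t=\Pi_t/m_t$, and $F=\{v:L_tv\to0\text{ a.s.}\}$. We have
\[
|L_{t-1}Z_t|\le\min_{1\le k\le t-1}|M_k\cdots M_{t-1}Z_t|,
\]
which tends to $0$ a.s.\ by (vi) and the Borel--Cantelli lemma. So $\spn(Z_1)\subset F$ by Lemma \ref{Lspan}. For $v\in F$, let $U_t=M_{t+1}v/\max(1,\|M_{t+1}\|)$. Then $|L_tU_t|\le|L_{t+1}v|\to0$ a.s., so Lemma \ref{Lspan} gives $M_1v\in F$ a.s. By (\ref{Ereachable}), $F=\R^d$, that is, $\|\Pi_t\|/m_t\to0$ a.s. In particular $m_t$ is eventually constant, and C0 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcriterion}]
We use (\ref{Elinearization}), and write $\ell$ for the last coordinate on $E$.

\emph{Step 1: $\{X_t\}$ is tight if and only if $\{P_t\}$ is.} Suppose that $\{X_t\}$ is tight. By the first part of Lemma \ref{Lspan}, the subspace of those $v$ for which $\{G_{t,0}v\}$ is tight contains $(Z_0,1)$ a.s., and is invariant. By the assumption on $Z_0$, it is all of $E$. So $\{P_t\}$ is tight. The converse is clear.

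\emph{Step 2: sufficiency for tightness.} The form (\ref{Enormalform}) corresponds to a splitting $E=E'\oplus E''$, with $E'\subset\ker\ell$ and $\dim E''=d''+1$, in which
\[
G_t=\begin{pmatrix}A_t&B_t\\C_t&D_t\end{pmatrix}.
\]
Here $D_t$ is the linear map associated with $\Psi_t$, and a zero row has been added to $C_t$. Write $A_{[1,i)}=A_1\cdots A_{i-1}$, and similarly for other intervals and for $D$. Under (T4), multiplying out gives
\[
P_t=\begin{pmatrix}
A_{[1,t]}+\sum_{i<j}A_{[1,i)}B_iD_{(i,j)}C_jA_{(j,t]}&\quad\sum_iA_{[1,i)}B_iD_{(i,t]}\\[4pt]
\sum_jD_{[1,j)}C_jA_{(j,t]}&D_{[1,t]}
\end{pmatrix},
\]
where $1\le i,j\le t$. Under (T1), the products of the $D_s$ are bounded by a constant. The sum $\sum_{j\le t}\|C_jA_{(j,t]}\|$ has the same law as $\sum_{j\le t}\|C_jA_{j-1}\cdots A_1\|$. Therefore,
\begin{equation}\label{Ereduction}
\text{under (T1), (T3) and (T4), $\{P_t\}$ is tight if and only if $\{A_1\cdots A_t\}$ is.}
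\end{equation}
In particular, (T1)--(T4) imply tightness.

\emph{Step 3: necessity for tightness.} Suppose that $\{P_t\}$ is tight. Let $\Theta$ be a random linear map, independent of the $G_t$, whose law is a limit point of the Ces\`aro averages of the laws of $P_t$. Then $G_1\Theta$ and $\Theta G_1$ have the same law as $\Theta$. Let $E_1$ be the smallest subspace that contains $\im\Theta$ a.s., and let $E_0$ be the largest subspace on which $\Theta$ vanishes a.s. Both are invariant. Put $F=E_0\cap E_1$. (These subspaces play the role of the controllable and unobservable subspaces in Kalman's decomposition \cite{Kal63}.) We need three facts.

First,
\begin{equation}\label{Etozero}
P_t\to0\text{ in probability on $E_0$ and on $E/E_1$.}
\end{equation}
Indeed, $\Theta$ vanishes on each of these spaces. So for each $\varepsilon>0$ there is $m$ such that $\PP(\|P_m\|>\varepsilon)<\varepsilon$ there. For $t\ge m$, $P_t$ is $P_m$ times a factor from a fixed tight family, and (\ref{Etozero}) follows.

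Second, $E_1\subset E_b$. Indeed, for each $v$ the law of $\Theta v$ is stationary, so there is a two-sided solution $W$ with this law at all times. Since $G_{0,-t}W_{-t}=W_0$, Lemma \ref{Lspan} gives $\spn(\Theta v)\subset E_b$.

Third, $P_t|_F\to0$ a.s., and $S$ is bounded on $E_1/F$. The first statement follows from Lemma \ref{Lbounded}(b) and the two preceding facts. For the second, apply Lemma \ref{Lbounded}(a) to $E_1$. On the subspace it provides, $P_t\to0$ a.s., so that subspace is contained in $F$.

Since $\ell\circ\Theta=\ell$, we have $E_0\subset\ker\ell$ and $E_1\not\subset\ker\ell$. Choose $E''$ with $E_1=F\oplus E''$. Then $E''\cap E_0=\{0\}$ and $E''+\ker\ell=E$. So we can choose $E'$ with $E=E'\oplus E''$ and $E_0\subset E'\subset\ker\ell$. This splitting gives coordinates (\ref{Enormalform}).

The map $B_t$ takes values in $E'\cap E_1=F$. On $E_0$ we have $A_t=G_t$ and $C_t=0$. This gives (T4). The map $D_t$ represents the action of $G_t$ on $E_1/F$, which gives (T1). For $v\in E''$,
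\[
A_1\cdots A_{t-1}B_tv=P_{t-1}B_tv=P_tv-P_{t-1}D_tv,
\]
and this is a.s.\ bounded, because $E_1\subset E_b$. So the pairs $(G_t|_F,B_tv)$ satisfy C0 and (v). By Theorem E, the first series in (T3) converges.

For the second series, we apply the same argument to the adjoints of the $G_t$. The spaces $E_1,E_0,E',E''$ are then replaced by the annihilators $E_0^\perp,E_1^\perp,(E'')^\perp,(E')^\perp$, and $A_t,B_t$ by the adjoints of $A_t,C_t$. The relations that were used still hold: $E_1^\perp\subset(E'')^\perp$, and $E_0^\perp=(E_0+E_1)^\perp\oplus(E')^\perp$ because $E_0+E_1=E_0\oplus E''$.

By (\ref{Ereduction}), $\{A_1\cdots A_t\}$ is tight. The map $A_t$ acts as $G_t$ on $E_0$, and also on $E'/E_0\cong E/(E_0+E_1)$. So $A_1\cdots A_t$ is block triangular, with a tight off-diagonal block and two diagonal blocks that tend to $0$ in probability by (\ref{Etozero}). A product of two such matrices tends to $0$ in probability. Splitting $A_1\cdots A_t$ in the middle gives (T2).

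\emph{Step 4: convergence.} If (i) holds and $f$ is as in (T5), then $\EE f(X_t)=\lambda^t\EE f(Z_0)$ converges, so $\EE f(Z_0)=0$.

Conversely, assume tightness and (T5). Let $\mu$ be the law of $\Phi_1$. By Step 1, the weak closure of its convolution powers $\mu^t$ is a compact commutative semigroup with jointly continuous multiplication. We use a classical fact about such semigroups \cite{Num52,HM11}: the limit points of $\{\mu^t\}$ form a compact abelian group $\mathscr{K}$, and if $\eta$ is its identity, the powers of $\mu*\eta$ are dense in $\mathscr{K}$.

Let $f$ be bounded and continuous, and let $\chi$ be a nontrivial character of $\mathscr{K}$, so that $\chi(\mu*\eta)\ne1$. With $d\kappa$ denoting Haar measure, put
\[
f_\chi(x)=\int_{\mathscr{K}}\overline{\chi(\kappa)}\int f(\phi(x))\,\kappa(d\phi)\,d\kappa.
\]
This function is bounded and continuous. Since $\kappa*\mu=\kappa*(\mu*\eta)$, it satisfies $\EE f_\chi(\Phi_1(x))=\chi(\mu*\eta)f_\chi(x)$. By (T5), $\EE f_\chi(Z_0)=0$. So all nontrivial Fourier coefficients of the continuous function $\kappa\mapsto\int\EE f(\phi(Z_0))\,\kappa(d\phi)$ vanish, and this function is constant. Its values are the limit points of $\EE f(X_t)$. Hence (i) holds.
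\end{proof}

\begin{proof}[Proof of Corollary \ref{Cexplicit}]
(a) Taking $Z_0$ with full support shows that (T1)--(T4) are necessary, so we assume them. Let $F$ be the smallest subspace of $\R^{d'}$ that is invariant under $A_1$ and contains $\im B_1$ a.s. By (T4), $C_t$ vanishes on $F$. So $H=F\times\R^{d''}$ is invariant, and on $H$ the component $x''$ follows the recursion driven by $\Psi_t$.

By (T1), the operator in (T5$'$) is power bounded on the polynomials of each degree. So (T5$'$) holds if and only if all moments of this recursion converge, from every starting point. Since the recursion is bounded, this is equivalent to its convergence in distribution from every starting point. Hence (T5$'$) is necessary.

Assume (T5$'$), and let $f$ be as in (T5), so that $f(x)=\lambda^{-t}\EE f(V_t(x))$. If $x,\tilde x\in H$ have the same second component, then $V_t(x)-V_t(\tilde x)\to0$ in probability by (T2). By tightness and the continuity of $f$, we get $f(x)=f(\tilde x)$. So $f|_H$ depends only on $x''$. It vanishes, since $\lambda^tf(x)$ converges for $x\in H$. For any $x$, the distance from $V_t(x)$ to $H$ tends to $0$ in probability, again by (T2). So $f=0$, and Step 4 above gives (i) for every $Z_0$.

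(b) By the subadditive ergodic theorem \cite{Kin73}, a negative exponent implies that $\|A_1\cdots A_t\|$ and $\|A_t\cdots A_1\|$ decay exponentially a.s. This gives (T2). It also gives (T3) if $\EE\log^+|Z_1|<\infty$, since $\log^+\|B_t\|$ and $\log^+\|C_t\|$ are then $o(t)$ a.s.

Conversely, assume (T2). Put $\sigma_n=\log\|A_1\cdots A_n\|$ and $\varepsilon_n=\PP(\sigma_n>0)$, so that $\varepsilon_n\to0$. We have $\sigma_{2n}\le\sigma+\tilde\sigma$, where $\sigma$ and $\tilde\sigma$ are independent copies of $\sigma_n$. Therefore,
\begin{align*}
(\sigma_{2n}^+)^p&\le(\sigma^+)^p\bigl(1+2^p1\{\tilde\sigma>0\}\bigr)+(\tilde\sigma^+)^p\bigl(1+2^p1\{\sigma>0\}\bigr),\\
\sigma_{2n}^-&\ge\sigma^-1\{\tilde\sigma\le0\}+\tilde\sigma^-1\{\sigma\le0\}.
\end{align*}
Taking expectations,
\[
\EE(\sigma_{2n}^+)^p\le(2+2^{p+1}\varepsilon_n)\,\EE(\sigma_n^+)^p,\qquad\EE\sigma_{2n}^-\ge2(1-\varepsilon_n)\,\EE\sigma_n^-.
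\]
Along $n=2^j$ this gives $\EE\sigma_n^+\le n^{1/p+o(1)}$ and, since $\EE\sigma_n^->0$ for large $n$, $\EE\sigma_n^-\ge n^{1-o(1)}$. As $p>1$, we get $\EE\sigma_n<0$ for some $n$.
\end{proof}

\section{Counterexamples and special cases}\label{Sexamples}

Examples \ref{Xneither} and \ref{Xpoisson} show what can happen in case (I) when ND fails. Examples \ref{Xfeller} and \ref{Xdual} concern conditions (T2) and (T3).

\begin{example}\label{Xneither}
Let $d=1$, $Z_t=0$ for $t\ge1$, and $Z_0=1$. Let $M_t$ take the values $2$ and $\frac12$ with equal probabilities. Then $H_b=\{0\}$, and $\PP(|X_t|\le a)\to\frac12$ for every $a>0$. So the process is neither tight nor divergent in probability, and ND cannot be omitted from Theorem \ref{Talternative}.
\end{example}

\begin{example}\label{Xpoisson}
In (\ref{Eescape}), $H_b$ cannot be replaced by the affine hull of the supports of the stationary distributions. Let $d=2$, $Z_t=0$ for $t\ge1$, $Z_0=(0,1)$, and
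\[
M_t=\frac12\begin{pmatrix}1&\xi_t\\0&1\end{pmatrix},\qquad\text{so that}\qquad X_t=2^{-t}(\xi_1+\cdots+\xi_t,\ 1).
\]
The only stationary distribution is the point mass at $0$. Put $n_k=2^{2^k}$. Let $\xi_t=2^{n_k}$ with probability $1/n_k$, for $k=1,2,\ldots$, and $\xi_t=0$ otherwise.

Among $\xi_1,\ldots,\xi_{n_k}$, the number of terms equal to $2^{n_k}$ converges in law to a Poisson variable $N$ with mean $1$. With probability tending to $1$ there are no larger terms, and the smaller ones add up to $o(2^{n_k})$. Hence $X_{n_k-j}$ converges in law to $(2^jN,0)$, for each fixed $j\ge0$. So $X_t$ converges in distribution along a subsequence, to a nonstationary law, although it is not tight. By Theorem \ref{Talternative}, this cannot happen under ND.
\end{example}

\begin{example}\label{Xfeller}
Let $\xi_t=2^k$ with probability $1/(2^kk(k+1))$, for $k=1,2,\ldots$, and $\xi_t=0$ otherwise. This is Feller's unfavourable fair game \cite{Fel45}: $\EE\xi_1=1$, but $\xi_1+\cdots+\xi_t-t\to-\infty$ in probability. Let $d=1$, $M_t=e^{\xi_t-1}$, $Z_t=0$ for $t\ge1$, and $Z_0=1$. Then $X_t\to0$ in probability. Since $M_1$ is unbounded, (T1) forces $d''=0$. The Lyapunov exponent is $0$, and C0 fails. So convergence in probability cannot be replaced by almost sure convergence in (T2), and Corollary \ref{Cexplicit}(b) is false for $p=1$.
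\end{example}

\begin{example}\label{Xdual}
The second series in (T3) has no counterpart in Theorem E. Let $d=2$, $Z_t=0$ for $t\ge1$, $Z_0=(0,1)$, and
\[
M_t=\begin{pmatrix}1&\xi_t\\0&\frac12\end{pmatrix},\qquad\text{so that}\qquad X_t=\Bigl(\sum_{i=1}^t2^{1-i}\xi_i,\ 2^{-t}\Bigr),
\]
where the $\xi_t$ are i.i.d. Conditions (ii)--(vi) hold trivially, whereas (i) holds if and only if $\EE\log^+|\xi_1|<\infty$. If we take $x''$ to be the first coordinate, then $A_t=\frac12$, $B_t=0$ and $C_t=\xi_t$. The moment condition is then equivalent to the convergence of the second series in (T3).
\end{example}

\begin{remark}
Conditions (ii), (iii), (iv) and (vi) are unchanged if the $M_t$ are restricted to the smallest subspace that is invariant under $M_1$ and contains $Z_1$ a.s. On that subspace, (\ref{Ereachable}) holds. So the proof of Theorem \ref{Talternative} shows that these four conditions are always equivalent, as was asked in Remark 3.1 of \cite{Erh14}.
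\end{remark}

\section{Suggestions for future research}\label{Sfuture}

Two questions remain open here. The first is to make (T2) explicit when the moment condition of Corollary \ref{Cexplicit}(b) fails. The case $Z_t=0$ shows that any criterion for (i) must deal with convergence of matrix products to $0$ in probability. For scalar products, an analytic criterion follows from the work of Kesten and Maller \cite{KM94}, but we have not extended it to matrices. The second is to describe all subsequential limits of the law of $X_t$. Theorem \ref{Tescape} shows that they are carried by $H_b$, and Example \ref{Xpoisson} shows that they need not be stationary or periodic.

\end{document}
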